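\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
{\Large\bf On a Vector-host Epidemic Model with Spatial Structure and Host Depletion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the reaction-diffusion vector-host model analyzed by Magal, Webb and Wu, without the assumption that the density of susceptible hosts is frozen. Whether the basic reproduction number $R_0$ still determines the dynamics depends on one number $\kappa$, the squared ratio of the diffusion lengths of susceptible and infected hosts. If $\kappa\le1$, then for arbitrary heterogeneous coefficients the disease dies out when $R_0\le1$, and a unique endemic equilibrium is globally stable when $R_0>1$. The bound is sharp. For any $\kappa>1$, on large domains in dimensions two and three, every flow on a compact manifold occurs on an attractor of the model for suitable coefficients, up to an arbitrarily small perturbation and a change of time unit. In particular there can be any number of stable endemic equilibria, stable periodic orbits, and chaos. Both results also hold for the diffusive within-host model of viral dynamics.
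\end{abstract}

\section{Introduction}

Reaction-diffusion systems with spatially dependent coefficients are now a standard description of the spread of an infection. Fitzgibbon, Morgan and Webb \cite{FMW} use such a system for the Zika outbreak in Rio de Janeiro; Pankavich and Parkinson \cite{PP} and Ren et al.\ \cite{Ren} use one for a virus within a host; Wu and Zou \cite{WZ} study a host-pathogen model with distinct dispersal rates. For models of this kind one can usually prove extinction when $R_0<1$ and persistence when $R_0>1$. The corresponding ordinary differential equation (ODE) models have, in addition, a unique and globally stable endemic equilibrium when $R_0>1$ (e.g.\ \cite{Kor}). Whether this remains true in a heterogeneous environment has been known only in special cases.

Magal, Webb and Wu \cite{MWW} prove it for the model of \cite{FMW}, in which the density of susceptible hosts is a given function. They reduce the model to a monotone system, and they point out that this also works for the viral model if healthy and infected cells have the same diffusion rate and the same death rate. Wang and Zhang \cite{WaZ} let the susceptible hosts vary, assuming again that infection changes neither movement nor mortality. Kuniya and Wang \cite{KW} treat an SIR model in which one of the two host classes does not move; see Li and Shuai \cite{LS} for patch models. In the other direction, periodic solutions have recently been found for a heterogeneous SIS model \cite{LSZZ} and a heterogeneous predator-prey model \cite{LX}. Our aim is to determine when the threshold theorem of \cite{MWW} survives if susceptible hosts move and are depleted by the disease.

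Let $\Omega\subset\R^n$ be a bounded smooth domain. We write $H_u,H_i$ for the densities of uninfected and infected hosts, $V_u,V_i$ for those of the vectors, and $V=V_u+V_i$. The model is
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
\partial_tH_u-L_uH_u=\Lambda(x)-\nu(x)H_u-FH_u, &x\in\Omega,\ t>0,\\
\partial_tH_i-L_iH_i=FH_u-\lambda(x)H_i, &x\in\Omega,\ t>0,\\
\partial_tV_u-L_vV_u=-\sigma_2(x)V_uH_i+\beta(x)V-\mu(x)VV_u,\quad &x\in\Omega,\ t>0,\\
\partial_tV_i-L_vV_i=\sigma_2(x)V_uH_i-\mu(x)VV_i, &x\in\Omega,\ t>0,
\end{array}
\right.
\end{equation}
with homogeneous Neumann boundary conditions and nonnegative continuous initial data. Here
$$
F=\sigma_0(x)H_i+\sigma_1(x)V_i,\qquad L_u=d_u\nabla\cdot\delta_1\nabla,\quad L_i=d_i\nabla\cdot\delta_1\nabla,\quad L_v=\nabla\cdot\delta_2\nabla .
$$
The constants $d_u,d_i$ are positive. The functions $\delta_1,\delta_2\in C^{1+\alpha}(\bar\Omega)$ and $\Lambda,\nu,\lambda,\beta,\mu,\sigma_1,\sigma_2\in C^\alpha(\bar\Omega)$ are strictly positive. The rate $\sigma_0\in C^\alpha(\bar\Omega)$ of direct transmission is nonnegative. Hosts leave the infected class by death or with permanent immunity. The model of \cite{FMW,MWW} consists of the last three equations, with $\sigma_0=0$ and $H_u$ prescribed.

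We treat at the same time the \emph{viral model}, in which the last two equations of \eqref{main} are replaced by
\begin{equation}\label{viral}
\partial_tV_i-L_vV_i=\sigma_2(x)H_i-\mu(x)V_i .
\end{equation}
Then $H_u,H_i,V_i$ are healthy cells, infected cells and virions, as in \cite{PP,Ren} and the concluding section of \cite{MWW}. All theorems below hold for both models. They are stated in terms of
\begin{equation}\label{kappa}
\kappa=\max_{x\in\bar\Omega}\frac{d_u/\nu(x)}{d_i/\lambda(x)} .
\end{equation}
For constant coefficients, $\sqrt\kappa$ is the typical distance covered by an uninfected host during its life, divided by the distance covered by an infected host during its infection.

In section 2, we define $R_0$ and show that, for any $\kappa$, the disease free equilibrium is globally stable if $R_0\le1$.

Our main results are in sections 3 and 4. In section 3, we prove that if $R_0>1$ and $\kappa\le1$, there is a unique endemic equilibrium and it is globally asymptotically stable (Theorem \ref{thm_gas}). The case treated in \cite{MWW} for the viral model, $d_u=d_i$ and $\nu=\lambda$, lies on the boundary $\kappa=1$. When $\sigma_0=0$, we obtain the same conclusion for any $\kappa$ if the other coefficients are fixed and the hosts diffuse slowly enough (Theorem \ref{thm_small}).

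In section 4, we show that for every $\kappa>1$ the model can have essentially any finite dimensional dynamics on an attractor (Theorem \ref{thm_univ}). This happens even if $d_u=d_i$ and $\lambda$ exceeds $\nu$ by an arbitrarily small amount. It also happens while an arbitrarily small fraction of the hosts is infected. So low prevalence, which is the reason given in \cite{MWW} for freezing $H_u$, does not by itself justify that approximation over long times.

We outline the proofs. For $\kappa\le1$ we use a Volterra type functional weighted by an adjoint eigenfunction $(\varphi,\psi)$. Such weights appear in \cite{GLS,Th11} for models in which susceptibles do not move, and in the general relative entropy method \cite{MMP}. The new difficulty is that the incidence term forces $H_u$ and $H_i$ to have the same weight $\varphi$, so the movement of susceptibles leaves a term with the factor $L_u\varphi-\nu\varphi$. The adjoint equation gives this factor the right sign when $\kappa\le1$.

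For $\kappa>1$, susceptible hosts can reach a distant place from their source while infected hosts cannot. Vectors that bite along the way then reduce the supply of susceptibles at that place without bringing infection to it (Lemma \ref{lem_block}). We divide the vectors into nearly isolated subpopulations and use this effect to make their infections compete in a prescribed manner. A variant of Smale's construction for competing species \cite{Smale}, given in the appendix, then produces the required flow. The general strategy of realizing vector fields on invariant manifolds of parabolic equations is that of Pol\'a\v cik \cite{Pol} and Vakulenko \cite{Vak}. Section 5 contains further consequences and open questions.

\section{Disease free equilibrium}

We write $f\gg0$ if $f$ is strictly positive on $\bar\Omega$. All differential operators on bounded domains carry the Neumann condition. In \eqref{main}, $V$ solves the logistic equation $\partial_tV-L_vV=\beta V-\mu V^2$, which has a unique steady state $\hat V\gg0$ \cite{CC}. For \eqref{main} we set $\chi=1$. For the viral model we set $\chi=0$ and $V\equiv\hat V\equiv1$. With $b=\mu\hat V$, both models satisfy
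\begin{equation}\label{vi}
\partial_tV_i-L_vV_i+bV_i=\sigma_2(V-\chi V_i)H_i-\mu(V-\hat V)V_i .
\end{equation}
We always assume $V(\cdot,0)\ne0$. Let $\hat H=(\nu-L_u)^{-1}\Lambda$. The disease free equilibrium $E_1$ is given by $H_u=\hat H$, $V=\hat V$, $H_i=V_i=0$.

\begin{lemma}\label{lem_basic}
Solutions are global and nonnegative, and the following statements hold.
\begin{enumerate}
\item For initial data in a bounded set, solutions are uniformly bounded for $t\ge0$, and uniformly bounded in $C^1(\bar\Omega)$ for $t\ge1$.
\item The function $e(t)=\|V(\cdot,t)-\hat V\|_\infty$ decays exponentially. If $e(0)$ is small, then $e(t)\le Ce^{-ct}e(0)$ with constants $C,c>0$ independent of the solution.
\item If $H_i(\cdot,0)+V_i(\cdot,0)\neq0$, all components are $\gg0$ for $t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Local existence is standard. Nonnegativity and part 3 follow from the strong maximum principle. The functions $H_u$ and $V$ are bounded by comparison with constants. Integrating the sum of the host equations bounds $\int_\Omega H_i$. Then $\int_\Omega V_i$ is bounded, by $V_i\le V$ if $\chi=1$ and by \eqref{viral} if $\chi=0$. Moreover, $(H_i,V_i)$ is a lower solution of a linear cooperative system with constant reaction coefficients, whose time one map is bounded from $L^1$ to $L^\infty$. This gives global existence and uniform bounds, and parabolic estimates complete part 1.

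For part 2, let $\chi=1$ and $\xi'=(\min b)\,\xi(1-\xi)$. Then $\xi(t)\hat V$ is an upper solution of the logistic equation if $\xi\ge1$, and a lower solution if $0<\xi\le1$. Since $V\gg0$ for $t>0$, the claim follows by comparison.
\end{proof}

We will use two consequences of part 1. Each $\omega$-limit set is nonempty, compact, and consists of bounded entire solutions. Also, to prove that an equilibrium is stable in the supremum norm, it suffices to prove that solutions starting uniformly close to it remain close in $L^1$.

The \emph{basic reproduction number} is the spectral radius $R_0=r(\mathcal K)$ of the operator
$$
\mathcal K=(\lambda-L_i)^{-1}\hat H\left[\sigma_0+\sigma_1(b-L_v)^{-1}\sigma_2\hat V\right]
$$
on $C(\bar\Omega)$. If $\sigma_0=0$, this is the number of \cite{MWW} with $H_u=\hat H$. For $H,U\gg0$, let $s(H,U)$ be the principal eigenvalue of the irreducible cooperative operator
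\begin{equation}\label{lin}
\begin{pmatrix}L_i-\lambda+\sigma_0H&\sigma_1H\\ \sigma_2U&L_v-b\end{pmatrix}.
\end{equation}
By the Krein-Rutman theorem, it is the only eigenvalue with a positive eigenvector, and there are $\varphi,\psi\gg0$ solving the adjoint problem
\begin{equation}\label{adj}
\left\{
\begin{array}{l}
L_i\varphi-\lambda\varphi+\sigma_0H\varphi+\sigma_2U\psi=s(H,U)\varphi,\\
L_v\psi-b\psi+\sigma_1H\varphi=s(H,U)\psi .
\end{array}
\right.
\end{equation}
By \cite[Theorem 3.5]{Th09}, $s(\hat H,\hat V)$ has the sign of $R_0-1$.

\begin{theorem}\label{thm_dfe}
If $R_0\le1$, then $E_1$ is stable, and every solution with $V(\cdot,0)\ne0$ converges to $E_1$ uniformly on $\bar\Omega$.
\end{theorem}
\begin{proof}
Let $(\varphi,\psi)$ solve \eqref{adj} with $(H,U)=(\hat H,\hat V)$, and let $Y=\int_\Omega(\varphi H_i+\psi V_i)$. Since $s(\hat H,\hat V)\le0$,
$$
Y'\le-\int_\Omega\varphi F(\hat H-H_u)^++C\left(\|(H_u-\hat H)^+\|_\infty+e(t)\right).
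$$
By comparison, $\|(H_u-\hat H)^+\|_\infty$ is at most $e^{-t\min\nu}$ times its initial value. So the last term is integrable in time, and its integral is small for data near $E_1$. For such data $H_i$ and $V_i$ therefore remain small. So does $W=\hat H-H_u$, because
$$
\partial_tW-L_uW+\nu W=FH_u .
$$
Hence $E_1$ is stable.

For any solution we have $\int_0^\infty\!\int_\Omega FW^+<\infty$. Thus an entire solution in its $\omega$-limit set satisfies $V=\hat V$, $W\ge0$ and $FW=0$. Multiplying the equation for $W$ by $W$ and using boundedness as $t\to-\infty$, we get $W=0$. Then $FH_u=0$, which gives $H_i=V_i=0$.
\end{proof}

\section{Global stability when $R_0>1$}

An \emph{endemic equilibrium} (EE) is an equilibrium whose components are all $\gg0$. We denote it by $E_2$ and mark its components with a star. It has $V^*=\hat V$, and we put $U^*=\hat V-\chi V_i^*\gg0$. We call $E_2$ \emph{globally asymptotically stable} if it is stable and every solution with $V(\cdot,0)\ne0$ and $H_i(\cdot,0)+V_i(\cdot,0)\ne0$ converges to it uniformly on $\bar\Omega$. In that case it is the only EE.

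\subsection{Endemic equilibria and the adjoint problem}

\begin{lemma}\label{lem_exist}
If $R_0>1$, there is at least one EE.
\end{lemma}
\begin{proof}
For $F\in C(\bar\Omega;\R_+)$ define
$$
S=(\nu+F-L_u)^{-1}\Lambda,\qquad I=(\lambda-L_i)^{-1}FS,\qquad W=(b+\chi\sigma_2I-L_v)^{-1}\sigma_2\hat VI,
$$
and $\mathcal TF=\sigma_0I+\sigma_1W$. We have $-\nabla\cdot\delta_1\nabla(d_uS+d_iI)+\nu S+\lambda I=\Lambda$. Evaluating this at a maximum of $d_uS+d_iI$ bounds $I$ independently of $F$. So $\mathcal T$ is completely continuous and has bounded range. By Schauder's theorem there are $F_j=\mathcal TF_j+1/j$, and a subsequence converges to a fixed point $F^*$ of $\mathcal T$.

Suppose $F^*=0$. Then $S_j\to\hat H$ and $W_j\to0$. Since $(b-L_v)W_j=\sigma_2(\hat V-\chi W_j)I_j$, we obtain $I_j\ge(1-o(1))\mathcal KI_j$. As $I_j\gg0$, this gives $R_0\le1$, a contradiction. Hence $F^*\neq0$, and the corresponding $S,I,W$ are $\gg0$. If $\chi=1$, then $U^*=\hat V-W$ satisfies
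\begin{equation}\label{ustar}
(b+\sigma_2I-L_v)U^*=\beta\hat V,
\end{equation}
so $U^*\gg0$. Thus $(H_u^*,H_i^*,V_i^*)=(S,I,W)$ defines an EE.
\end{proof}

At an EE, $(H_i^*,V_i^*)$ is a positive null vector of \eqref{lin} with $(H,U)=(H_u^*,U^*)$. Hence $s(H_u^*,U^*)=0$, and there are $\varphi,\psi\gg0$ with
\begin{equation}\label{adje}
(\lambda-L_i)\varphi=\sigma_0H_u^*\varphi+\sigma_2U^*\psi,\qquad (b-L_v)\psi=\sigma_1H_u^*\varphi .
\end{equation}
Biologically, $\varphi(x)$ is the reproductive value of an infected host located at $x$.

For $p,q>0$ let $\Phi(p,q)=p-q-q\ln(p/q)$. This function is convex, homogeneous of degree one, and positive for $p\ne q$. For all $p,q,w>0$,
\begin{equation}\label{tangent}
\left(1-\frac1w\right)p-q\ln w=\Phi(p,q)-\Phi(p/w,q)\le\Phi(p,q).
\end{equation}
For a positive quantity $u$ with equilibrium value $u^*$, we write $\E(u)=\Phi(u,u^*)$.

\begin{lemma}\label{lem_ent}
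Let $L=\nabla\cdot\delta\nabla$. Suppose $u,u^*\gg0$ satisfy $(\partial_t-L+c)u=A$ and $(-L+c)u^*=A^*$, where $u^*$ is independent of $t$. Then, with $w=u/u^*$,
$$
(\partial_t-L+c)\E(u)\le\left(1-\frac1w\right)A-A^*\ln w .
$$
\end{lemma}
\begin{proof}
At $(u,u^*)$ we have $\Phi_p=1-1/w$ and $\Phi_q=-\ln w$. Convexity gives $L\E(u)\ge\Phi_pLu+\Phi_qLu^*$, and homogeneity gives $\E(u)=\Phi_pu+\Phi_qu^*$. Since $\partial_t\E(u)=\Phi_p\partial_tu$, the inequality follows.
\end{proof}

\subsection{Global stability of $E_2$}

The next lemma reduces global stability to a linear inequality for the reproductive value.

\begin{lemma}\label{lem_crit}
Let $E_2$ be an EE, and let $\varphi$ be given by \eqref{adje}. If
\begin{equation}\label{crit}
L_u\varphi\le\nu\varphi\quad\text{in }\Omega,
\end{equation}
then $E_2$ is globally asymptotically stable.
\end{lemma}
\begin{proof}
Consider a solution with $H_i(\cdot,0)+V_i(\cdot,0)\neq0$. By Lemma \ref{lem_basic}, there is $t_0$ such that for $t\ge t_0$ all components are $\gg0$ and
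$$
\xi:=\frac{V-\chi V_i^*}{U^*}=1+\frac{V-\hat V}{U^*}\in\left[\tfrac12,2\right].
$$
For data near $E_2$ we can take $t_0=0$, and the constants $C$ below are uniform.

Step 1. The host equations. Let $J=F^*H_u^*$ and $h=H_u/H_u^*$. Lemma \ref{lem_ent} with $A=\Lambda-FH_u$ and $A^*=\Lambda-J$ gives
$$
(\partial_t-L_u+\nu)\E(H_u)\le-\Lambda\Phi(1/h,1)-FH_u+FH_u^*+J\ln h .
$$
Lemma \ref{lem_ent} and \eqref{tangent} give
$$
(\partial_t-L_i+\lambda)\E(H_i)\le\Phi(FH_u,J)=FH_u-J-J\ln h-J\ln(F/F^*).
$$
The sum of the two right hand sides is $-\Lambda\Phi(1/h,1)+H_u^*\E(F)$. Applying \eqref{tangent} with $w=F/F^*$ to the pairs $(H_i,H_i^*)$ and $(V_i,V_i^*)$, we find $\E(F)\le\sigma_0\E(H_i)+\sigma_1\E(V_i)$. Therefore
\begin{equation}\label{e_host}
\begin{split}
&(\partial_t-L_u+\nu)\E(H_u)+(\partial_t-L_i+\lambda)\E(H_i)\\
&\hspace{3cm}\le-\Lambda\Phi(1/h,1)+\sigma_0H_u^*\E(H_i)+\sigma_1H_u^*\E(V_i).
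\end{split}
\end{equation}

Step 2. The vector equation. Let $w=V_i/V_i^*$. Since $(1-1/w)(V_i-V_i^*)\ge0$, we have $(1-1/w)(V-\chi V_i)\le(1-1/w)\xi U^*$. So \eqref{vi}, Lemma \ref{lem_ent} and \eqref{tangent} give
\begin{equation}\label{e_vec}
\begin{split}
(\partial_t-L_v+b)\E(V_i)&\le\sigma_2U^*\Phi(\xi H_i,H_i^*)-\mu(V-\hat V)(V_i-V_i^*)\\
&\le\sigma_2U^*\E(H_i)+Ce(t).
\end{split}
\end{equation}
In the last step we used $\Phi(\xi H_i,H_i^*)=\E(H_i)+(\xi-1)H_i-H_i^*\ln\xi$. No lower bound on the solution is needed here.

Step 3. The Lyapunov functional. Define
$$
Y=\int_\Omega\left[\varphi\,\E(H_u)+\varphi\,\E(H_i)+\psi\,\E(V_i)\right].
$$
Multiply \eqref{e_host} by $\varphi$ and \eqref{e_vec} by $\psi$, add, and integrate by parts. All functions involved satisfy the Neumann condition. By \eqref{adje}, the terms containing $\E(H_i)$ and $\E(V_i)$ cancel, and we obtain
\begin{equation}\label{lyap}
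Y'\le\int_\Omega(L_u\varphi-\nu\varphi)\E(H_u)-\int_\Omega\varphi\Lambda\Phi(1/h,1)+Ce(t).
\end{equation}
The first term is nonpositive by \eqref{crit}. For data near $E_2$, it follows that $Y(t)\le Y(0)+Ce(0)$ for all $t\geq0$. Since $\Phi(p,q)\ge c(p-q)^2$ for bounded $p$ and $q$, the equilibrium $E_2$ is stable.

For general data, \eqref{lyap} gives $\int_{t_0}^\infty\!\int_\Omega\Phi(1/h,1)<\infty$. By Fatou's lemma, each entire solution in the $\omega$-limit set has $H_u\equiv H_u^*$. The equation for $H_u$ then gives $F\equiv F^*$. So $H_i-H_i^*$ is a bounded entire solution of $\partial_tu=L_iu-\lambda u$, and it vanishes. Now $F=F^*$ gives $V_i=V_i^*$. Since also $V=\hat V$, the $\omega$-limit set is $\{E_2\}$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm_gas}
If $\kappa\le1$ and $R_0>1$, there is a unique EE, and it is globally asymptotically stable.
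\end{theorem}
\begin{proof}
An EE exists by Lemma \ref{lem_exist}. By \eqref{adje}, $L_i\varphi\le\lambda\varphi$. Hence
$$
L_u\varphi=\frac{d_u}{d_i}L_i\varphi\le\frac{d_u}{d_i}\lambda\varphi\le\kappa\nu\varphi\le\nu\varphi,
$$
and Lemma \ref{lem_crit} applies.
\end{proof}

Condition \eqref{crit} can also hold when $\kappa$ is large.

\begin{theorem}\label{thm_small}
Let $\sigma_0=0$. Fix $\Omega$, all coefficient functions and the ratio $d_u/d_i$. There is $d_0>0$ such that, if $d_u<d_0$ and $R_0>1$, there is a unique EE, and it is globally asymptotically stable.
\end{theorem}
\begin{proof}
Take any EE, normalize $\|\psi\|_\infty=1$, and let $\omega=\sigma_2U^*\psi$. The following bounds are independent of $d_u$ and of the EE. By the maximum principle, $H_u^*$ and $\varphi=(\lambda-L_i)^{-1}\omega$ are bounded. By \eqref{adje}, $\psi$ is then bounded in $C^1(\bar\Omega)$. So the nonnegative function $(b-L_v)\psi$ has integral $\int_\Omega b\psi\ge c>0$. The Green function of $b-L_v$ has a positive lower bound, and hence so does $\psi$. If $\chi=0$, then $U^*=1$. If $\chi=1$, then $H_i^*$ is bounded because $V_i^*\le\hat V$, and \eqref{ustar} shows that $U^*$ is bounded in $C^1(\bar\Omega)$ and bounded away from zero. Thus $\omega$ lies in a compact subset of $C(\bar\Omega)$, and $\omega$ and $\varphi$ are bounded away from zero.

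As $d_i\to0$, the operators $\lambda(\lambda-L_i)^{-1}$ are uniformly bounded on $C(\bar\Omega)$ and converge strongly to the identity. The convergence is therefore uniform on compact sets. So $L_u\varphi=(d_u/d_i)(\lambda\varphi-\omega)\to0$ uniformly, and \eqref{crit} holds for small $d_u$.
\end{proof}

\section{Arbitrary dynamics when $\kappa>1$}

In this section $n\in\{2,3\}$, $\sigma_0=0$, $\delta_1\equiv1$, and $\nu,\lambda$ are constants. By a change of the units of time and length we assume $\nu=d_u=1$. Then $\kappa>1$ means
\begin{equation}\label{gap}
\lambda>d_i .
\end{equation}
Letting $d_u\to0$ in the original units, with $d_u/d_i$ fixed, now corresponds to dilating $\Omega$ about an interior point, which we take as the origin.

\subsection{The stationary host problem}

Fix an integer $m\ge2$. Let $D$ be $\R^n$ or a bounded smooth domain. A \emph{configuration} on $D$ consists of nonnegative functions $\Lambda,a_1,\dots,a_m,\tau_1,\dots,\tau_m\in L^\infty(D)$, where the $\tau_k$ have bounded support. For $z\in(0,\infty)^m$, let $F[z]=\sum_jz_ja_j$, and let $S[z],I[z]$ be the unique bounded solutions of
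\begin{equation}\label{stat}
(1+F[z]-\Delta)S=\Lambda,\qquad(\lambda-d_i\Delta)I=F[z]S\qquad\text{in }D .
\end{equation}
The \emph{response} of the configuration is the map $G=(G_1,\dots,G_m)$ with
$$
G_k(z)=\int_D\tau_kI[z].
$$
Later $z_k$ will be the level of infection in the $k$-th vector subpopulation, and $G_k(z)$ the rate at which that subpopulation acquires infection.

\begin{lemma}\label{lem_cont}
The following statements hold.
\begin{enumerate}
\item A locally bounded sequence of responses that converges pointwise converges in $C^1_{\rm loc}((0,\infty)^m)$.
\item Suppose that either $D_l=D$ for all $l$, or $D=\R^n$ and every ball lies in $D_l$ for large $l$. Consider uniformly bounded configurations on $D_l$, with the $\tau_k$ supported in a fixed ball. If they converge weakly-$*$ to a configuration on $D$, their responses converge to its response in $C^1_{\rm loc}$.
\end{enumerate}
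\end{lemma}
\begin{proof}
Let $B_t$ be the Brownian motion generated by $\Delta$, reflected at $\partial D$. By the Feynman-Kac formula,
$$
S[z](x)=\mathbb E_x\int_0^\infty\exp\Big(-t-\sum_jz_j\int_0^ta_j(B_s)\,ds\Big)\Lambda(B_t)\,dt .
$$
So $S[z]$ extends holomorphically to $\{\operatorname{Re}z_j>0\text{ for all }j\}$, with $|S[z]|\le S[\operatorname{Re}z]$. Hence $G$ extends as well, and
$$
|G_k(z)|\le G_k(\operatorname{Re}z)\,\max_j\frac{|z_j|}{\operatorname{Re}z_j}.
$$
Part 1 follows from the theorems of Montel and Vitali.

In part 2, the functions $S_l[z]$ and $I_l[z]$ are uniformly bounded by the maximum principle, locally uniformly in $z$. For fixed $z$, elliptic $W^{2,p}$ estimates give subsequences converging uniformly on bounded sets. We can therefore pass to the limit in \eqref{stat} and in $G_k(z)$. Bounded solutions of the limit problem are unique, so the whole sequence converges. Now apply part 1.
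\end{proof}

The next lemma is the only place where \eqref{gap} is used.

\begin{lemma}\label{lem_block}
Let $1\le k\le m$ and $q\in[0,\infty)^m$. There are configurations on $\R^n$, indexed by $r>1$, such that $G_j=0$ for $j\ne k$ and, as $r\to\infty$,
$$
\max_j\|a_j\|_\infty\to0,\qquad G_k(z)\to z_ke^{-q\cdot z}\quad\text{in }C^1_{\rm loc}.
$$
\end{lemma}
\begin{proof}
Let $\rho$ be the indicator function of $\{|x_1|<1\}$. Take $\Lambda=2e^r\mathbf 1_{\{x_1<-r\}}$, and choose the $a_j$ so that
$$
F[z]=f+r^{-1/2}z_k\rho,\qquad f=\frac{2\,q\cdot z}{r}.
$$
Let $S^f$ be the bounded solution of $(1+f-\Delta)S^f=\Lambda$. With $\gamma=\sqrt{1+f}$,
$$
S^f=\gamma^{-2}e^{(1-\gamma)r}e^{-\gamma x_1}\quad(x_1\ge-r),\qquad S^f=\gamma^{-2}e^r\big(2-e^{\gamma(x_1+r)}\big)\quad(x_1\le-r).
$$
By comparison, $0\le S[z]\le S^f\le S^0\le e^{-x_1}$. Next,
$$
(1+f-\Delta)(S^f-S[z])=r^{-1/2}z_k\rho S[z],
$$
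so $0\le S^f-S[z]\le3r^{-1/2}z_k$. Since $(1-\gamma)r\to-q\cdot z$, we conclude that $S[z]\to e^{-q\cdot z}e^{-x_1}$ uniformly on $\{|x_1|\le1\}$.

Now write
$$
r^{1/2}I[z]=z_k(\lambda-d_i\Delta)^{-1}(\rho S[z])+r^{1/2}f\,(\lambda-d_i\Delta)^{-1}S[z].
$$
The resolvent is convolution with a positive kernel. By \eqref{gap}, the convolution of this kernel with $e^{-x_1}$ is finite and equals $e^{-x_1}/(\lambda-d_i)$. So the last term lies between $0$ and $2r^{-1/2}(q\cdot z)e^{-x_1}/(\lambda-d_i)$. Therefore
$$
r^{1/2}I[z]\to z_ke^{-q\cdot z}\,(\lambda-d_i\Delta)^{-1}(\rho e^{-x_1}),
$$
locally uniformly in $x$ and $z$. Take $\tau_k=cr^{1/2}\mathbf 1_{\{|x|<1\}}$ with a suitable constant $c>0$, and $\tau_j=0$ for $j\ne k$. The claim follows from part 1 of Lemma \ref{lem_cont}.
\end{proof}

By an \emph{exponential sum} we mean a finite sum of terms $ce^{-q\cdot z}$ with $c\ge0$ and $q\in[0,\infty)^m$. A \emph{partition} of $\Omega$ consists of connected smooth open sets $\Omega_1,\dots,\Omega_m$, where $\bar\Omega_1,\dots,\bar\Omega_{m-1}$ are disjoint subsets of $\Omega$ and $\Omega_m=\Omega\setminus\bigcup_{j<m}\bar\Omega_j$.

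\begin{lemma}\label{lem_resp}
Let $P_1,\dots,P_m$ be exponential sums, let $K\subset(0,\infty)^m$ be compact, and let $\theta>0$. There is $R>0$ with the following property. If $\Omega\supset\{|x|\le R\}$, there are a partition of $\Omega$ and smooth functions $\Lambda,\sigma,\tau\gg0$ with $\|\sigma\|_\infty<\theta$, such that the configuration
\begin{equation}\label{conf}
\Lambda,\qquad a_j=\sigma\mathbf 1_{\Omega_j},\qquad\tau_j=\tau\mathbf 1_{\Omega_j}/|\Omega_j|
\end{equation}
on $\Omega$ satisfies $\|G_k-z_kP_k\|_{C^1(K)}<\theta$ for all $k$.
\end{lemma}
\begin{proof}
We make finitely many successive approximations. By Lemmas \ref{lem_cont} and \ref{lem_block}, the error of each in $C^1(K)$ can be made as small as we wish.

Step 1. Superposition. For each term $ce^{-q\cdot z}$ of each $P_k$, take a configuration from Lemma \ref{lem_block} with $r$ large, and multiply its $\tau_k$ by $c$. Set its $\Lambda$ and $a_j$ equal to zero outside a large ball. Translate these compactly supported configurations far from one another and add them. Seen from any one of them, the functions $\Lambda$ and $a_j$ of the others tend weakly-$*$ to zero as the distances grow. So the response of the sum tends to the sum of the responses. We obtain a compactly supported configuration whose response is close to $(z_kP_k)_k$, with $\max_j\|a_j\|_\infty$ as small as we wish.

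Step 2. Separation of supports. Tile $\R^n$ by cubes of side $h$. In each cube place $m$ disjoint closed balls of radius $h/(4m)$, contained in its interior and labelled $1,\dots,m$. On each cube, replace $a_j$ and $\tau_j$ by multiples of a rescaled fixed smooth bump function supported in the ball with label $j$, keeping their integrals over the cube. Mollify $\Lambda$ at scale $h$. The supremum norms grow by at most a factor depending on $m$ and $n$, and the new configurations converge weakly-$*$ to the old one as $h\to0$. Fix a small $h$. Only finitely many balls are used.

Step 3. The domain and the partition. If $R$ is large, restricting the configuration to $\Omega$ changes the response little. Since $n\ge2$, the complement in $\Omega$ of finitely many disjoint smoothly embedded closed balls is connected. Two such balls with the same label can thus be joined by an arc that avoids the others, and a thin neighbourhood of the union is again a smoothly embedded ball. Repeating this, we get a partition in which $\Omega_j$ contains all the balls with label $j$.

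Finally set $\sigma=\sum_ja_j+\iota$ and $\tau=\sum_j|\Omega_j|\tau_j+\iota$, and replace $\Lambda$ by $\Lambda+\iota$, where $\iota>0$ is a small constant.
\end{proof}

\subsection{Reduction to finitely many vector subpopulations}

We separate the sets $\Omega_j$ by thin walls of low vector diffusivity. In one dimension this device is used in \cite{CP}.

\begin{lemma}\label{lem_wall}
Given a partition and $\varepsilon\in(0,1)$, there is a smooth $\delta_2\gg0$ with the following properties. The first $m$ eigenvalues of $-L_v$ are at most $\varepsilon^2$, and the others are at least $1$. If $\Pi$ is the orthogonal projection in $L^2(\Omega)$ onto the span of the first $m$ eigenfunctions, then $e_j=\Pi\mathbf 1_{\Omega_j}$ satisfies $\|e_j-\mathbf 1_{\Omega_j}\|_{L^2}\le\varepsilon$.
\end{lemma}
\begin{proof}
Let $d(x)$ be the distance from $x$ to $\bigcup_{j<m}\partial\Omega_j$. For small $h$, choose a smooth $\delta_2$ with values in $[h^{3/2},h^{-1/2}]$, equal to $h^{3/2}$ where $d\le h$ and to $h^{-1/2}$ where $d\ge2h$. Let $Q(u)=\int_\Omega\delta_2|\nabla u|^2$. The functions $u_j=\min\{1,d/h\}\mathbf 1_{\Omega_j}\in H^1(\Omega)$ satisfy
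$$
Q(u_j)\le Ch^{1/2},\qquad\|u_j-\mathbf 1_{\Omega_j}\|_{L^2}^2\le Ch .
$$
They are nonzero on disjoint sets, so the first $m$ eigenvalues are $O(h^{1/2})$.

Suppose $u\in H^1(\Omega)$ has mean zero on each set $\Omega_j\cap\{d>2h\}$. The Poincar\'e constants of these sets are bounded as $h\to0$, so $\int_{\{d>2h\}}u^2\le Ch^{1/2}Q(u)$. Integrating along normal segments of length $2h$, we also get
$$
\int_{\{d<2h\}}u^2\le C\int_{\{2h<d<4h\}}u^2+Ch^2\int_{\{d<4h\}}|\nabla u|^2\le Ch^{1/2}Q(u).
$$
By the min-max principle, the remaining eigenvalues are at least $ch^{-1/2}$. In particular $\|(1-\Pi)u_j\|_{L^2}^2\le Ch^{1/2}Q(u_j)\le Ch$. All claims follow for small $h$.
\end{proof}

We use the following case of Henry's invariant manifold theorem \cite[Theorems 6.1.2, 6.1.4 and 6.1.7]{Henry}. The smallness conditions there involve the linear operator only through bounds on its semigroup. For a self-adjoint operator, these bounds depend only on a lower bound for the spectrum.

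\begin{lemma}\label{lem_henry}
For each $a>0$ there are $\theta_0,C,c>0$ with the following property. Let $A\ge a$ be a self-adjoint operator in a Hilbert space $\mathcal Z$. Let $\mathcal Y=D(A^{7/8})$, with norm $\|A^{7/8}\cdot\|$ and open unit ball $\mathcal B$. Suppose $f:\R^m\times\mathcal B\to\R^m$ and $g:\R^m\times\mathcal B\to\mathcal Z$ have bounded second derivatives and $C^1$ norms at most $\theta_0$. Then the system
$$
z'=f(z,y),\qquad y'=-Ay+g(z,y)
$$
has an invariant manifold $y=\Sigma(z)$ with $\|\Sigma\|_{C^1(\R^m;\mathcal Y)}\le1/2$. As long as $y(t)\in\mathcal B$,
$$
\|y(t)-\Sigma(z(t))\|_{\mathcal Y}\le Ce^{-ct}\|y(0)-\Sigma(z(0))\|_{\mathcal Y}.
$$
\end{lemma}

\subsection{Attractors with prescribed flow}

Let $M$ be a compact smooth manifold without boundary. It may have several components, of any dimensions including zero. A compact invariant set is \emph{asymptotically stable} if it is stable and attracts all solutions starting near it, in the supremum norm. We state the second main result in the original units.

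\begin{theorem}\label{thm_univ}
Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be any bounded smooth domain, and let $\sigma_0=0$ and $\delta_1\equiv1$. Fix positive constants $\nu$, $\lambda$ and $d_u/d_i$ with $\kappa>1$. Let $X$ be a smooth vector field on $M$, and let $\eta>0$. For every sufficiently small $d_u$, there are smooth functions $\Lambda,\sigma_1,\sigma_2,\delta_2\gg0$, positive constants $\beta=\mu$ and $\varepsilon$, a $C^1$ embedding $\Psi$ of $M$ into the strictly positive states, and a vector field $\tilde X$ on $M$ with $\|\tilde X-X\|_{C^1}<\eta$, such that:
\begin{enumerate}
\item $\Psi(p(\varepsilon t))$ is a solution of the model whenever $p'=\tilde X(p)$;
\item $\Psi(M)$ is asymptotically stable;
\item $R_0>1$, and $\int_\Omega H_i<\eta\int_\Omega H_u$ on $\Psi(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We return to the units in which $\nu=d_u=1$.

Step 1. Choice of the coefficients. By Lemma \ref{lem_ode} in the appendix, there are $m$, $b_0>0$ and exponential sums $P_k$ such that the vector field $Z_k=z_k(P_k(z)-b_0)$ carries $X$ up to $\eta$ on a compact manifold $M_0\subset(0,\infty)^m$. This property is defined in the appendix, and it persists under $C^1$ small perturbations of $Z$. Fix a smooth function $\zeta$ that equals $1$ near $M_0$ and has compact support $K\subset(0,\infty)^m$. Let $\theta_0$ be given by Lemma \ref{lem_henry} with $a=\min\{1,\lambda\}$.

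Take $\theta>0$ small, depending only on $Z,\zeta,\theta_0,\lambda$ and $\eta$. If the original $d_u$ is small, then $\Omega$ contains the ball required in Lemma \ref{lem_resp}. That lemma gives a partition and functions $\Lambda,\sigma,\tau$, which are fixed from now on. For small $\varepsilon>0$, take $\delta_2$ from Lemma \ref{lem_wall} and set
$$
\beta=\mu=\varepsilon b_0,\qquad\sigma_1=\sigma/\varepsilon,\qquad\sigma_2=\varepsilon^2\tau .
$$
Then $\hat V=1$. On the invariant set $\{V=1\}$, with $V_i=\varepsilon v$, the model becomes
\begin{equation}\label{slow}
\left\{
\begin{array}{l}
\partial_tH_u=(\Delta-1)H_u+\Lambda-\sigma vH_u,\\
\partial_tH_i=(d_i\Delta-\lambda)H_i+\sigma vH_u,\\
\partial_tv=L_vv+\varepsilon\left[\tau H_i(1-\chi\varepsilon v)-b_0v\right].
\end{array}
\right.
\end{equation}

Step 2. The invariant manifold. Let $F[z],S[z],I[z]$ correspond to the configuration \eqref{conf}. The maps $z\mapsto S[z],I[z]$ are smooth with values in the domain of the Neumann Laplacian in $L^2$. Introduce coordinates $z\in\R^m$ and $y=(y_1,y_2,y_3)$, with $\Pi y_3=0$, by
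$$
H_u=S[z]+\varepsilon^{1/2}y_1,\qquad H_i=I[z]+\varepsilon^{1/2}y_2,\qquad v=\sum_jz_je_j+\varepsilon^{3/4}y_3 .
$$
Let
$$
A=\operatorname{diag}(1-\Delta,\ \lambda-d_i\Delta,\ -L_v)\quad\text{on}\quad\mathcal Z=L^2\times L^2\times(1-\Pi)L^2 .
$$
This operator is self-adjoint and $A\ge a$. Since $7/4>n/2$, the norm of $\mathcal Y$ controls $\|y_1\|_\infty$, $\|y_2\|_\infty$ and $\|y_3\|_{L^2}$, with constants independent of $\varepsilon$ and $\delta_2$.

In what follows, $O(\cdot)$ refers to the $C^2$ norm of a map from $K\times\mathcal B$ to $L^2$ or $\R$, with a constant independent of $\varepsilon$. By Lemma \ref{lem_wall},
\begin{equation}\label{force}
\sigma v-F[z]=O(\varepsilon^{3/4}).
\end{equation}
We have $z_k=\int_\Omega\ell_kv$, where $(\ell_k)$ is the basis of $\Pi L^2$ dual to $(e_k)$. By Lemma \ref{lem_wall} again,
$$
\big\|\ell_k-\mathbf 1_{\Omega_k}/|\Omega_k|\big\|_{L^2}\le C\varepsilon,\qquad\|L_v\ell_k\|_{L^2}\le C\varepsilon^2 .
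$$
Hence the third equation of \eqref{slow} gives
\begin{equation}\label{zeq}
z_k'=\varepsilon\left[G_k(z)-b_0z_k+O(\varepsilon^{1/2})\right],\qquad y_3'=L_vy_3+O(\varepsilon^{1/4}).
\end{equation}
By \eqref{stat}, the first two equations give
\begin{align*}
y_1'&=(\Delta-1)y_1-F[z]y_1-\varepsilon^{-1/2}\left[(\sigma v-F[z])H_u+D_zS[z]z'\right],\\
y_2'&=(d_i\Delta-\lambda)y_2+F[z]y_1+\varepsilon^{-1/2}\left[(\sigma v-F[z])H_u-D_zI[z]z'\right].
\end{align*}
Using \eqref{force} and $z'=O(\varepsilon)$, we arrive at
\begin{equation}\label{yeq}
y'=-Ay+(-F[z]y_1,\,F[z]y_1,\,0)+O(\varepsilon^{1/4}).
\end{equation}

Multiply the right hand side of the equation for $z$, and the last two terms of \eqref{yeq}, by $\zeta(z)$. Since $\|y_1\|_{L^2}\le\|y\|_{\mathcal Y}$, the map $\zeta(z)F[z]y_1$ has $C^1$ norm at most $C_\zeta\theta$, where $C_\zeta$ depends only on $\zeta$. This is below $\theta_0/4$ by our choice of $\theta$. So Lemma \ref{lem_henry} applies for small $\varepsilon$ and gives an invariant graph $y=\Sigma(z)$.

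Since $\|\Sigma\|_{C^1}\le1/2$, \eqref{zeq} shows that on this graph $z'=\varepsilon\tilde Z(z)$, where
$$
\|\tilde Z_k-Z_k\|_{C^1}\le\theta+C\varepsilon^{1/2}\quad\text{near }M_0 .
$$
For small $\theta$ and then small $\varepsilon$, the field $\tilde Z$ therefore carries $X$ up to $\eta$, on a manifold $M_1$ contained in the interior of $\{\zeta=1\}$. Composing the diffeomorphism $M\to M_1$ with $z\mapsto(z,\Sigma(z))$ defines $\Psi$. As $\mathcal Y\subset C(\bar\Omega;\R^3)$, this is a $C^1$ embedding into the continuous states, and part 1 holds.

Step 3. Positivity and prevalence. The functions $S[z]$ and $I[z]$ are bounded away from zero for $z\in K$. So $H_u,H_i\gg0$ on $\Psi(M)$ for small $\varepsilon$. Along a solution in $\Psi(M)$, the function $v$ is a bounded entire solution of
$$
\partial_tv-L_vv+\varepsilon(b_0+\chi\varepsilon\tau H_i)v=\varepsilon\tau H_i .
$$
Variation of constants from $t=-\infty$ gives $v\gg0$. If $\chi=1$, then $V_u=1-\varepsilon v$ solves the same equation with right hand side $\varepsilon b_0$, so $V_u\gg0$. Theorem \ref{thm_dfe} now forces $R_0>1$. Integrating \eqref{stat}, we find
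$$
\lambda\int_\Omega I[z]\le\theta\max_jz_j\int_\Omega S[z].
$$
This proves part 3 for small $\theta$ and $\varepsilon$.

Step 4. Stability. Let $\mathcal N$ be a locally invariant manifold containing $\mathcal A=\Psi(M)$, and suppose $\mathcal A$ is asymptotically stable within $\mathcal N$. Suppose also that, while a solution stays near $\mathcal A$, its distance to $\mathcal N$ is at most $Ce^{-ct}$ times the initial distance. Then $\mathcal A$ is asymptotically stable.

To see this, note that the semiflow is compact for $t>0$, so attraction within $\mathcal N$ is uniform. For small $\varrho$ there is thus a $T$ such that the time $T$ map sends the $2\varrho$-neighbourhood of $\mathcal A$ in $\mathcal N$ into its $\varrho/2$-neighbourhood. By Lipschitz dependence on initial data, a solution that starts within $\varrho$ of $\mathcal A$ and close enough to $\mathcal N$ follows a solution in $\mathcal N$ on $[0,T]$, and is within $\varrho$ of $\mathcal A$ at time $T$. Iteration gives stability. The $\omega$-limit set of such a solution is an invariant subset of $\mathcal N$ near $\mathcal A$, so it lies in $\mathcal A$.

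We apply this first to \eqref{slow}, with $\mathcal N$ the graph of $\Sigma$. It gives asymptotic stability in $\R^m\times\mathcal Y$. The same then holds in the supremum norm, because the time one map is locally Lipschitz from that norm to $\R^m\times\mathcal Y$. This finishes the proof if $\chi=0$. If $\chi=1$, we apply the observation again to \eqref{main}, with $\mathcal N=\{V=1\}$, using part 2 of Lemma \ref{lem_basic}.
\end{proof}

If $M$ is a finite set, Theorem \ref{thm_univ} gives arbitrarily many asymptotically stable endemic equilibria. If $M$ is a circle and $X$ has no zeros, it gives an asymptotically stable periodic orbit. If $X$ generates the geodesic flow of a closed hyperbolic surface, then for small $\eta$ the flow of $\tilde X$ is orbit equivalent to it, by structural stability \cite{Anosov}. The model then has a transitive attractor with dense periodic orbits and positive topological entropy. Taking disjoint unions, we see that all of these can coexist for one set of coefficients.

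\section{Concluding remarks}

Fix a domain in dimension two or three, $\delta_1\equiv1$, and constants $\nu,\lambda$ and $d_u/d_i$. Theorems \ref{thm_dfe}, \ref{thm_gas} and \ref{thm_univ} show that $R_0$ determines the global dynamics, for all $d_u$ and all choices of the other coefficients, if and only if
$$
\frac{d_u}{\nu}\le\frac{d_i}{\lambda}.
$$
For a short infection such as Zika in humans, $\kappa$ is large. There is then no threshold theorem valid for all environments. Global stability has to be obtained from further information, such as the slow host diffusion of Theorem \ref{thm_small} or a direct check of \eqref{crit}. Theorems \ref{thm_small} and \ref{thm_univ} are consistent because the coefficients in the latter depend on $d_u$ and vary on the length scale of host movement.

Lemma \ref{lem_crit} has two further consequences. First, consider the viral model with $\sigma_0=0$, $\delta_1\equiv1$, constant $\nu,\lambda,\mu,\sigma_2,\delta_2$, and arbitrary $\Lambda(x)$ and $\sigma_1(x)$. The operators in \eqref{adje} commute, so
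$$
(\mu-\delta_2\Delta)\varphi=\sigma_2(\lambda-d_i\Delta)^{-1}(\sigma_1H_u^*\varphi)\ge0 .
$$
Hence for $R_0>1$ the EE is unique and globally asymptotically stable under the weaker condition
\begin{equation}\label{weaker}
\frac{d_u}{\nu}\le\max\left\{\frac{d_i}{\lambda},\frac{\delta_2}{\mu}\right\}.
\end{equation}
Second, consider the diffusive SIR model, which consists of the first two equations of \eqref{main} with $F=\sigma_0H_i$ and $\sigma_0\gg0$. The proofs of Lemmas \ref{lem_exist} and \ref{lem_crit} apply with the vector terms deleted and $\varphi=H_i^*$. So Theorem \ref{thm_gas} holds for this model too, with both classes diffusing.

Several questions remain open. Our examples need $n\ge2$, a slow vector turnover, and strongly varying $\Lambda,\sigma_1,\sigma_2$ and $\delta_2$. We do not know which dynamics are possible on an interval, in the viral model with constant rates when \eqref{weaker} fails, or in the SIR model when $\kappa>1$.

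\section{Appendix}

Here we construct the ODE system used in the proof of Theorem \ref{thm_univ}. A compact invariant $C^1$ submanifold without boundary of a $C^1$ vector field is \emph{normally attracting} if it is normally hyperbolic and has no unstable normal directions. Such a manifold is asymptotically stable, and every $C^1$ close vector field has a normally attracting invariant manifold that is $C^1$ close to it \cite{Fen71,HPS}.

We say that a vector field $Z$ on an open subset of $\R^m$ \emph{carries $X$ up to $\eta$} on $M_0$ if $M_0$ is a normally attracting invariant manifold, and there is a smooth map $\pi$ from a neighbourhood of $M_0$ to $M$ such that $\pi|_{M_0}$ is a $C^1$ diffeomorphism and
$$
\tilde X=(D\pi\,Z)\circ(\pi|_{M_0})^{-1}\quad\text{satisfies}\quad\|\tilde X-X\|_{C^1}<\eta .
$$
By the persistence theorem just quoted, this property is preserved under perturbations of $Z$ that are $C^1$ small near $M_0$.

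The next lemma follows the idea of Smale \cite{Smale}, who adds a large common term to all growth rates. We need the additional property that the growth rates are exponential sums up to a constant.

\begin{lemma}\label{lem_ode}
For any $M$, $X$ and $\eta>0$, there are $m\ge2$, $b_0>0$ and exponential sums $P_1,\dots,P_m$ such that the system
\begin{equation}\label{ode}
z_k'=z_k\left(P_k(z)-b_0\right),\qquad k=1,\dots,m,
\end{equation}
carries $X$ up to $\eta$ on a manifold in $(0,\infty)^m$.
\end{lemma}
\begin{proof}
Embed $M$ in $\R^{m-1}$ for some $m\geq2$, and let $\pi_0$ be the nearest point projection onto $M$. For a large constant $C$, the field $X(\pi_0u)-C(u-\pi_0u)$, defined near $M$, has $M$ as a normally attracting manifold and equals $X$ there. Let $Y$ be a smooth vector field on $\R^{m-1}$ that agrees with it near $M$. Let $B$ be a closed ball containing $M$ in its interior.

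On $(0,\infty)^m$ we use the coordinates $u_k=\ln(z_k/z_m)$, $k<m$, and $N=z_1+\dots+z_m$. Consider the compact set $\{u\in B,\ 1/2\le N\le2\}$. By the Weierstrass theorem, each function $Y_k(u(z))$ can be approximated there in $C^1$ by a real polynomial in $e^{-z_1},\dots,e^{-z_m}$. Write this polynomial as a difference $Q_k^+-Q_k^-$ of exponential sums. For $\gamma>0$ define
$$
P_m=\gamma e^{-N}+\sum_{j<m}Q_j^-,\qquad P_k=P_m+Q_k^+-Q_k^-\quad(k<m),\qquad b_0=\gamma e^{-1}.
$$
All the $P_k$ are exponential sums, and \eqref{ode} becomes
$$
u_k'=Q_k^+-Q_k^-,\qquad N'=\gamma N\left(e^{-N}-e^{-1}\right)+h(u,N),
$$
where $h$ is smooth and independent of $\gamma$.

For large $\gamma$ this is a slow-fast system. Its critical manifold $N=1$ is attracting, with normal eigenvalue $-e^{-1}$ in the fast time. By Fenichel's theorem \cite{Fen79}, there is a locally invariant graph $N=1+O(1/\gamma)$ over $B$, with the error measured in $C^1$. On this graph, the vector field for $u$ is as close to $Y$ in $C^1(B)$ as we wish, provided the approximation is accurate and then $\gamma$ is large. So it has a normally attracting invariant manifold $C^1$ close to $M$. The direction transverse to the graph contracts at a rate of order $\gamma$, while the rates within the graph remain bounded. Hence this manifold is also normally attracting for \eqref{ode}. The lemma follows with $\pi(z)=\pi_0(u(z))$.
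\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Anosov} D.V. Anosov, Geodesic flows on closed Riemannian manifolds of negative curvature, \emph{Proc. Steklov Inst. Math.} 90 (1967).

\bibitem{CC} R.S. Cantrell and C. Cosner, \emph{Spatial Ecology via Reaction-Diffusion Equations}, Wiley, 2003.

\bibitem{CP} A.N. Carvalho and A.L. Pereira, A scalar parabolic equation whose asymptotic behavior is dictated by a system of ordinary differential equations, \emph{J. Differential Equations} 112 (1994), 81--130.

\bibitem{Fen71} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, \emph{Indiana Univ. Math. J.} 21 (1971), 193--226.

\bibitem{Fen79} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979), 53--98.

\bibitem{FMW} W.E. Fitzgibbon, J.J. Morgan and G.F. Webb, An outbreak vector-host epidemic model with spatial structure: the 2015--2016 Zika outbreak in Rio de Janeiro, \emph{Theor. Biol. Med. Model.} 14 (2017), 7.

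\bibitem{GLS} H. Guo, M.Y. Li and Z. Shuai, Global stability of the endemic equilibrium of multigroup SIR epidemic models, \emph{Can. Appl. Math. Q.} 14 (2006), 259--284.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HPS} M.W. Hirsch, C.C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Kor} A. Korobeinikov, Global properties of basic virus dynamics models, \emph{Bull. Math. Biol.} 66 (2004), 879--883.

\bibitem{KW} T. Kuniya and J. Wang, Lyapunov functions and global stability for a spatially diffusive SIR epidemic model, \emph{Appl. Anal.} 96 (2017), 1935--1960.

\bibitem{LSZZ} F. Li, P. Song, K. Zhang and M. Zhou, Time-periodic solutions of an SIS epidemic model, arXiv:2610.29062.

\bibitem{LS} M.Y. Li and Z. Shuai, Global stability of an epidemic model in a patchy environment, \emph{Can. Appl. Math. Q.} 17 (2009), 175--187.

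\bibitem{LX} Y. Lou and M.-Z. Xin, Hopf bifurcation in a predator-prey model with diffusion and spatial heterogeneity, arXiv:2610.02630.

\bibitem{MWW} P. Magal, G.F. Webb and Y. Wu, On a vector-host epidemic model with spatial structure, \emph{Nonlinearity} 31 (2018), 5589--5614; arXiv:1802.05308.

\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, \emph{J. Math. Pures Appl.} 84 (2005), 1235--1260.

\bibitem{PP} S. Pankavich and C. Parkinson, Mathematical analysis of an in-host model of viral dynamics with spatial heterogeneity, \emph{Discrete Contin. Dyn. Syst. Ser. B} 21 (2016), 1237--1257.

\bibitem{Pol} P. Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, \emph{J. Differential Equations} 119 (1995), 24--53.

\bibitem{Ren} X. Ren, Y. Tian, L. Liu and X. Liu, A reaction-diffusion within-host HIV model with cell-to-cell transmission, \emph{J. Math. Biol.} 76 (2018), 1831--1872.

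\bibitem{Smale} S. Smale, On the differential equations of species in competition, \emph{J. Math. Biol.} 3 (1976), 5--7.

\bibitem{Th09} H.R. Thieme, Spectral bound and reproduction number for infinite-dimensional population structure and time heterogeneity, \emph{SIAM J. Appl. Math.} 70 (2009), 188--211.

\bibitem{Th11} H.R. Thieme, Global stability of the endemic equilibrium in infinite dimension: Lyapunov functions and positive operators, \emph{J. Differential Equations} 250 (2011), 3772--3801.

\bibitem{Vak} S.A. Vakulenko, Dissipative systems generating any structurally stable chaos, \emph{Adv. Differential Equations} 5 (2000), 1139--1178.

\bibitem{WaZ} M. Wang and L. Zhang, On a reaction-diffusion virus model with general boundary conditions in heterogeneous environments, arXiv:2501.04992.

\bibitem{WZ} Y. Wu and X. Zou, Dynamics and profiles of a diffusive host-pathogen system with distinct dispersal rates, \emph{J. Differential Equations} 264 (2018), 4989--5024.

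\end{thebibliography}

\end{document}
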